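\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\bdd}{\partial}
\newcommand{\Aaa}{\mathcal A}
\newcommand{\Sss}{\mathcal S}
\newcommand{\Hhh}{\mathcal H}

\begin{document}

\title{Annuli, handles and degeneration of tunnel number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Scharlemann and Schultens on cutting a generalized Heegaard splitting along essential annuli, and of their lower bounds for the tunnel number of a composite knot. The proof counts handles instead of constructing splitting surfaces. It also removes their restriction on $2$-bridge summands: every sum of prime knots has tunnel number at least $\frac25$ of the total of the tunnel numbers of the summands.
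\end{abstract}

\maketitle

\section{Introduction}

The \emph{tunnel number} $t(K)$ of a knot $K\subset S^3$ is one less than the Heegaard genus of its exterior. Morimoto \cite{Mo} discovered that it can drop under connected sum, and Kobayashi \cite{Ko} showed that the drop can be as large as one likes. One therefore asks what fraction of $t(K^1)+\dots+t(K^n)$ must survive in $K=K^1\#\cdots\#K^n$.

Kowng \cite{Kw} obtained the fraction $\frac13$, up to an additive error of $n-1$. Scharlemann and Schultens \cite{SS3} approached the question by cutting a generalized Heegaard splitting along annuli. Their main theorem gives splittings of the resulting manifolds, at the cost of one handle for each ``dipping annulus''. For prime summands they deduced the fraction $\frac13$ with no error term, and the fraction $\frac25$ when no summand is $2$-bridge. Schultens \cite{Sc2} later extended the construction to other incompressible surfaces. Schirmer \cite{Sr} proved that $t(K^1\#K^2)\ge\max\{t(K^1),t(K^2)\}$, which gives the fraction $\frac12$ for two summands. For arbitrarily many unrestricted prime summands, we know of no proof of the bounds in \cite{SS3} other than the original one.

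Here we give a short proof of both the cutting theorem (Theorem \ref{thm:cut}) and the bounds. In fact we show (Theorem \ref{thm:sum}) that for any prime knots, $2$-bridge or not,
$$t(K^1\#\cdots\#K^n)\ \ge\ \frac25\bigl(t(K^1)+\dots+t(K^n)\bigr)+\frac{n-2}{5}.$$
This implies Theorem 9.1 and Corollary 9.2 of \cite{SS3}. We do not reprove the intermediate counts that \cite{SS3} gives for annuli in general $3$-manifolds, or its application to satellites.

\bigskip

The argument has four steps.

{\bf Step 1 (Section \ref{sec:annuli}):} One induction shows that annuli cut a compression body into relative compression bodies, with each dipping annulus in the negative boundary on exactly one of its sides. That side is said to \emph{own} the annulus.

{\bf Step 2 (Section \ref{sec:cut}):} Stacking these pieces gives handle decompositions, and the cutting theorem is read off from them.

{\bf Step 3 (Section \ref{sec:summands}):} We cut the knot exterior along tori, into the exteriors of the summands and a composing space. The first homology of the composing space cancels the cost of the annuli that it owns. This replaces the destabilization arguments of \cite[Section 6]{SS3}.

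{\bf Step 4 (Sections \ref{sec:count} and \ref{sec:tun}):} The remaining annuli are counted by noting that it takes $c-1$ handles to connect $c$ annuli. This replaces the inductions of \cite[Sections 7 and 8]{SS3}.

\bigskip

Beyond standard $3$-manifold topology we assume only Theorems \ref{thm:thin} and \ref{thm:essential}, two earlier results from which \cite{SS3} also starts. Several ideas are borrowed. Choosing a side for each annulus goes back to the ``root sides'' of \cite{SS3} and reappears in the primitive disk sets of \cite{Sr}. Lemma \ref{lem:disk} is an argument from \cite{SS1,SS3}. The parity argument and the use of strong irreducibility on a $4$-punctured sphere are adapted from \cite[Section 8]{SS3}. Tori are used in place of annuli in \cite{Kw,Sr}, and the annular handles of Section \ref{sec:cut} are Asimov's round handles \cite{As}. Our count was suggested by the ghost arcs of Taylor and Tomova \cite{TT}, though none of their results is used.

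\section{Preliminaries}

All manifolds are compact and orientable. We write $C(K)$ for the exterior of $K$ and $g(X)$ for the Heegaard genus of $X$.

\begin{defn}
A \underline{compression body} is a connected $3$-manifold $C$ obtained from $\bdd_-C\times I$ and some balls by attaching $1$-handles to $\bdd_-C\times\{1\}$ and to the balls. Here $\bdd_-C=\bdd_-C\times\{0\}$ is a closed surface, possibly empty, with no sphere components. The rest of the boundary is $\bdd_+C$. The \underline{index} is $J(C)=\chi(\bdd_-C)-\chi(\bdd_+C)$, extended additively to disjoint unions.
\end{defn}

\begin{rem}\label{rem:standard}
We use the following standard facts.
\begin{enumerate}
\item A compression body $C$ is irreducible. Unless it is a ball or a product, $\bdd_+C$ has a compressing disk. Cutting along any such disk gives one or two compression bodies of smaller genus.
\item In a product $G\times I$, an incompressible annulus with both ends in $G\times\{1\}$ is parallel into $G\times\{1\}$. Disjoint incompressible annuli running from $G\times\{0\}$ to $G\times\{1\}$ are vertical in a suitable product structure. See \cite[Section 3]{Wa}.
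\item An incompressible torus in $C$, or an incompressible annulus with both ends in $\bdd_-C$, is parallel into $\bdd_-C$. (Isotope it off the cocores of the $1$-handles, so that it lies in $\bdd_-C\times I$.)
\end{enumerate}
\end{rem}

\begin{defn}
A \underline{generalized Heegaard splitting} is a decomposition
$$M=(V_1\cup_{S_1}W_1)\cup_{F_1}\dots\cup_{F_{m-1}}(V_m\cup_{S_m}W_m)$$
in which each $V_i$ and each $W_i$ is a disjoint union of compression bodies, $\bdd_+V_i=S_i=\bdd_+W_i$, $\bdd_-V_i=F_{i-1}$ and $\bdd_-W_i=F_i$. Thus $\bdd M=F_0\cup F_m$. Put
$$\Sss=S_1\cup\dots\cup S_m,\qquad \Hhh=\Sss\cup F_1\cup\dots\cup F_{m-1}.$$
The splitting is \underline{strongly irreducible} if $F_1,\dots,F_{m-1}$ are incompressible in $M$ and, on each component of each $S_i$, every compressing disk in $V_i$ meets every compressing disk in $W_i$.
\end{defn}

\begin{thm}[Scharlemann--Thompson \cite{ST}; for the index see \cite{SS1}]\label{thm:thin}
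The exterior $M$ of a nontrivial knot $K$ has a strongly irreducible generalized Heegaard splitting with $F_0=\bdd M$, $F_m=\emptyset$ and $\sum J(V_i)=\sum J(W_i)=2t(K)$.
\end{thm}

\begin{thm}[Schultens {\cite[Lemma 6]{Sc1}}; in this form, \cite{SS1}]\label{thm:essential}
Let $M$ be irreducible, with a strongly irreducible generalized Heegaard splitting, and let $P\subset M$ be a properly embedded incompressible surface, possibly disconnected. Then $\Hhh$ can be isotoped so that every curve of $\Hhh\cap P$ is essential in $P$.
\end{thm}

Our Heegaard splittings will all come from the following familiar observation.

\begin{lem}\label{lem:handles}
Let $X$ be connected, with no sphere in its boundary. Suppose $X$ is built from a collar on some (perhaps none) of its boundary components by attaching $a_r$ handles of index $r$, for $0\le r\le3$. Then $X$ has a Heegaard splitting $V\cup W$ with $J(V)=2(a_2-a_3)$. If $\bdd X$ consists of tori, then $g(X)-1\le a_2-a_3$.
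\end{lem}

\begin{proof}
Rearrange the handles in order of index. Let $W$ be the union of the collar and the $0$- and $1$-handles, and let $V$ be the rest, together with a collar of $\bdd_+W$. On the way from $\bdd_+V$ to $\bdd_-V$, each $2$-handle raises the Euler characteristic by $2$ and each $3$-handle lowers it by $2$. If $\bdd X$ consists of tori, then $J(V)=2\,\mathrm{genus}(\bdd_+V)-2$.
\end{proof}

\section{A motivating example}

This section is not used in the proofs. An annulus in a compression body with both ends on $\bdd_+$ may have any number of disjoint parallel copies. So the index cannot bound the number of such annuli, and yet cutting along each of them costs a handle.

Suppose the copies lie on tori separating the exteriors of the prime summands from the rest of $C(K)$. The product regions between consecutive copies then lie alternately inside and outside these exteriors. A region inside meets $\Sss$ in annuli, and by primeness we can get rid of these by shrinking the exterior. A region outside is a solid torus whose core is a meridian. All meridians are homologous there, so such regions force the outside to use more handles than its homology requires. The extra handles can then be charged to the outside, whose genus does not concern us.

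\section{Annuli in compression bodies}\label{sec:annuli}

\begin{defn}
A properly embedded incompressible annulus in a compression body $C$ is \underline{dipping} if both its ends lie in $\bdd_+C$, and \underline{spanning} if exactly one does.
\end{defn}

In this section $\Aaa$ is a finite disjoint family of dipping and spanning annuli in $C$. The components of $C$ cut along $\Aaa$ are called \underline{pieces}. Each annulus leaves two copies in the boundaries of the pieces.

\begin{lem}\label{lem:disk}
If $C$ is neither a ball nor a product, and no annulus of $\Aaa$ is parallel into $\bdd_+C$, then $\bdd_+C$ has a compressing disk disjoint from $\Aaa$.
\end{lem}

\begin{proof}
Choose a compressing disk $D$ meeting $\Aaa$ in the fewest components, and suppose $D\cap\Aaa\neq\emptyset$. Surgery on $D$ along innermost or outermost subdisks of $\Aaa$ shows that $D\cap\Aaa$ contains no circles and no arcs inessential in $\Aaa$. The arcs have their ends on $\bdd_+C$, so they all lie in dipping annuli. An arc outermost in $D$ therefore cuts off a $\bdd$-compressing disk $E$ for a dipping annulus $A$. Boundary compressing $A$ along $E$ gives a disk $D'$, which we may take disjoint from $\Aaa$.

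Suppose $\bdd D'$ bounds a disk in $\bdd_+C$. That disk does not contain the essential curves $\bdd A$. Together with $D'$ it bounds a ball, and the union of this ball with a neighborhood of $E$ is a parallelism from $A$ into $\bdd_+C$. This is excluded, so $D'$ is a compressing disk missing $\Aaa$, contrary to the choice of $D$.
\end{proof}

Suppose one of the two copies of each dipping annulus has been \underline{marked}. The piece containing the marked copy \underline{owns} the annulus. For a piece $U$ define
\begin{align*}
\bdd_-U&=(U\cap\bdd_-C)\cup(\text{marked copies of dipping annuli in }U),\\
\bdd_+U&=(U\cap\bdd_+C)\cup(\text{unmarked copies of dipping annuli in }U).
\end{align*}
The rest of $\bdd U$ consists of copies of spanning annuli.

\begin{lem}\label{lem:pieces}
The marking can be chosen so that every piece $U$ is obtained from a collar $\bdd_-U\times I$ by adding $0$- and $1$-handles, with the spanning annuli vertical in the collar. Dually, $U$ is obtained from a collar of $\bdd_+U$ by adding $2$- and $3$-handles.
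\end{lem}

\begin{proof}
Induct on the genus of $\bdd_+C$ and, for fixed genus, on the number of annuli.

Suppose some $A\in\Aaa$ is parallel into $\bdd_+C$, across a region $Z\cong A\times I$. Any other annulus in $Z$ is parallel into $Z\cap\bdd_+C$ by Remark \ref{rem:standard}(2), so we may choose $A$ so that $Z$ is a piece. Let $Z$ own $A$. Deleting $Z$ leaves a copy of $C$ with one annulus fewer, and the unmarked copy of $A$ lies in its positive boundary. Now apply induction.

Suppose no annulus is parallel into $\bdd_+C$. If $C$ is a ball there are no annuli. If $C$ is a product, then all the annuli are spanning and may be taken vertical. In both cases we are done. Otherwise cut $C$ along the disk of Lemma \ref{lem:disk} and apply induction. Regluing the disk attaches one more $1$-handle to the positive boundaries of the pieces.
\end{proof}

\begin{defn}
Fix such a marking. Let $h(U)$ be the number of $1$-handles of $U$ minus the number of $0$-handles. In the dual description it is the number of $2$-handles minus the number of $3$-handles.
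\end{defn}

We have $2h(U)=\chi(\bdd_-U)-\chi(\bdd_+U)$. Annuli have Euler characteristic zero, so
\begin{equation}\label{eq:h}
\sum_{U\subset C}h(U)=\tfrac12J(C).
\end{equation}

\section{Cutting generalized Heegaard splittings}\label{sec:cut}

Let $M$ have a generalized Heegaard splitting, and let $Q\subset M$ be a properly embedded disjoint union of incompressible annuli and tori, transverse to $\Hhh$.

\begin{defn}
The surface $Q$ is \underline{well placed} if it meets every compression body of the splitting in dipping and spanning annuli only. In that case $k$ denotes the number of dipping annuli in $V_1\cup\dots\cup V_m$.
\end{defn}

When $Q$ is well placed we mark the annuli in every compression body as in Lemma \ref{lem:pieces}.

\begin{prop}\label{prop:stack}
Suppose $Q$ is well placed. Then $M$ cut along $Q$ has a handle decomposition, relative to a collar on the components of $F_m$ that miss $Q$, in which
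$$a_2-a_3=\tfrac12\sum_iJ(V_i)+k.$$
Each dipping annulus $A$ in $W_1\cup\dots\cup W_m$ contributes, on the side that owns it, a $0$-handle and a $1$-handle whose union is a collar $A\times I$.
\end{prop}

\begin{proof}
Begin with a collar on $F_m$ cut along $Q$. Those components of the collar that meet $Q$ are handlebodies, and we build them from $0$- and $1$-handles. Then add the pieces of $W_m,V_m,W_{m-1},\dots,W_1,V_1$, in that order.

A piece $U$ of $W_i$ is attached along $U\cap F_i$, and the rest of $\bdd_-U$ consists of marked annuli. For each of these, first add a disjoint solid torus $A\times I$, made of one $0$-handle and one $1$-handle. We now have a collar of $\bdd_-U$, and the $0$- and $1$-handles of $U$ complete the piece.

A piece $U$ of $V_i$ is attached along $U\cap S_i$, and the rest of $\bdd_+U$ consists of unmarked annuli. For each of these, first attach $A\times I$ along $\bdd A\times I$. This takes one $1$-handle, along a spanning arc of $A$, and one $2$-handle. We now have a collar of $\bdd_+U$, and the $2$- and $3$-handles of $U$ complete the piece.

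Each dipping annulus in $V_i$ has exactly one unmarked copy. So $a_2-a_3$ is $k$ plus the sum of $h(U)$ over the pieces of the $V_i$. Apply \eqref{eq:h}.
\end{proof}

\begin{rem}\label{rem:move}
Suppose an annulus $A$ of $Q$ cut along $\Hhh$ is parallel, within its compression body, to an annulus $A'\subset\Hhh$. Isotoping $\Hhh$ across the parallelism removes the curves of $Q\cap A'$, including $\bdd A$, and creates no new curves.
\end{rem}

We can now prove the main theorem of \cite{SS3} (Theorem 5.2 there).

\begin{thm}\label{thm:cut}
Let $M$ have a strongly irreducible generalized Heegaard splitting, and let $\Aaa\subset M$ be a disjoint family of properly embedded annuli, incompressible and not $\bdd$-parallel. Suppose $\Hhh$ meets $\Aaa$ in curves essential in both, and in as few curves as possible subject to this. Let $M^1,\dots,M^n$ be the components of $M$ cut along $\Aaa$, and let $k$ be the number of dipping annuli in $V_1\cup\dots\cup V_m$. Then there are Heegaard splittings $M^j=V^j\cup W^j$ with
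$$\sum_jJ(V^j)\le\sum_iJ(V_i)+2k.$$
\end{thm}

\begin{proof}
The surface $\Hhh$ cuts $\Aaa$ into incompressible annuli. If one of them had both ends in the negative boundary of its compression body, it would be parallel into $\Hhh$ or into $\bdd M$, by Remark \ref{rem:standard}(3). The first contradicts minimality, by Remark \ref{rem:move}. The second would make a component of $\Aaa$ $\bdd$-parallel. So $\Aaa$ is well placed. Apply Proposition \ref{prop:stack} and Lemma \ref{lem:handles}.
\end{proof}

The statement in \cite{SS3} asks for generalized splittings with $m$ levels. To obtain these, insert product levels, which have index zero.

\section{The summands and the composing space}\label{sec:summands}

Let $K=K^1\#\cdots\#K^n$, where $n\ge2$ and each $K^j$ is prime. Put $M=C(K)$ and fix a splitting as in Theorem \ref{thm:thin}. No component of $\Sss$ is a sphere, since the two compression bodies beside it would be balls.

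There are $n$ disjoint decomposing annuli in $M$ that cut off disjoint copies of $C(K^1),\dots,C(K^n)$. Push these copies slightly off $\bdd M$ and call them $N^1,\dots,N^n$. Write
$$N=\bigcup_jN^j,\qquad T^j=\bdd N^j,\qquad T=\bigcup_jT^j,\qquad O=\overline{M-N}.$$
The tori $T^j$ are incompressible and not $\bdd$-parallel. The \underline{composing space} $O$ is $\Sigma\times S^1$, where $\Sigma$ is a sphere with $n+1$ holes. Its fibers are meridians of $K$ and of every $K^j$. A meridian generates $H_1(M)$, so in particular it is not null-homotopic.

By Theorem \ref{thm:essential}, applied to the decomposing annuli, we can arrange that $T$ is transverse to $\Hhh$ and meets it only in meridians. Among all isotopic positions of $N$ with this property, choose one that minimizes $|T\cap\Hhh|$.

In this section and the next we assume that \emph{every $T^j$ meets $\Hhh$}. The other case is dealt with in Section \ref{sec:tun}.

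\begin{lem}\label{lem:minimal}
In this position:
\begin{enumerate}
\item $T$ is well placed, and none of its dipping annuli is parallel into $\Sss$ within its compression body.
\item Let $B\subset N^j$ be a properly embedded annulus with meridional boundary, disjoint from $\Hhh$. Then $B$ is parallel in $N^j$ to an annulus $B'\subset T^j$, and any such $B'$ is disjoint from $\Hhh$.
\item Every planar component of $\Sss\cap N$ has Euler characteristic at most $-2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) This follows from minimality and Remarks \ref{rem:standard}(3) and \ref{rem:move}.

(2) Two meridian disks complete $B$ to a sphere meeting $K^j$ twice. Since $K^j$ is prime, $B$ is parallel to some $B'\subset T^j$. Shrinking $N^j$ across the parallelism replaces $B'$ by $B$, and so removes the curves $B'\cap\Hhh$ without creating others. By minimality there are no such curves.

(3) Let $P\subset N^j$ be a planar component. The meridians $\bdd P$ sum to zero in $H_1(M;\mathbb Z/2)$, so their number is even. As $P$ is not a sphere, it remains to show that it is not an annulus. If it were, it would be parallel into $T^j$ by primeness. A copy of $P$, pushed off $\Hhh$ away from the parallelism, would then contradict (2).
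\end{proof}

Each dipping annulus in $W_1\cup\dots\cup W_m$ is owned either by a piece in $N$ or by a piece in $O$. Let $k_N$ and $k_O$ be the numbers of each kind.

Order the levels as $F_0,S_1,F_1,S_2,\dots$ and travel once around $T^j$, across the meridians. We move monotonically through the levels along spanning annuli. We turn upward at each dipping annulus in a $V_i$, and downward at each one in a $W_i$. The two kinds of turn alternate, so
\begin{equation}\label{eq:k}
k=k_N+k_O.
\end{equation}

\begin{prop}\label{prop:homology}
$\displaystyle\sum_jt(K^j)+(n-1)\le t(K)+k_N$.
\end{prop}

\begin{proof}
Since $F_m=\emptyset$, Proposition \ref{prop:stack} builds $N^1,\dots,N^n$ and $O$ entirely from handles. The sum of $a_2-a_3$ over these manifolds is $t(K)+k$. By Lemma \ref{lem:handles}, $N^j$ contributes at least $t(K^j)$.

Now let $a_r$ count only the handles of $O$. Since $\chi(O)=0$, we have $a_2-a_3=a_1-a_0$. The $0$- and $1$-handles determine a connected graph whose first homology maps onto $H_1(O)$. By Proposition \ref{prop:stack}, $k_O$ of its edges are loops representing the fiber class $\mu$, up to sign. Delete these loops. The remaining graph is connected, and its first homology maps onto $H_1(O)/\langle\mu\rangle\cong H_1(\Sigma)\cong\mathbb Z^n$. Hence
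$$a_1-k_O-a_0+1\ge n,$$
so $O$ contributes at least $n-1+k_O$. Add the contributions and use \eqref{eq:k} to cancel $k_O$.
\end{proof}

\section{Counting annuli}\label{sec:count}

It remains to bound $k_N$. Here $U$ is always a piece of one of the $W_i$, and $c(U)$ is the number of annuli that it owns.

\begin{lem}\label{lem:tree}
We have $h(U)\ge0$ and $c(U)\le h(U)+1$. If $c(U)=h(U)+1$, then $U$ is a boundary connected sum of collars on its marked annuli, and $\bdd_+U$ is a planar surface of Euler characteristic $-2h(U)$.
\end{lem}

\begin{proof}
Form a graph with a vertex for each component of $\bdd_-U$ and each $0$-handle, and an edge for each $1$-handle. It is connected, so
$$h(U)+1\ge|\bdd_-U|\ge c(U).$$
If equality holds throughout, the graph is a tree and $\bdd_-U$ consists of the marked annuli. This gives the stated description, once we know that $h(U)\geq 0$. If $h(U)<0$, then $\bdd_-U=\emptyset$ and $U$ is a ball. This is impossible, because $\bdd U$ either contains a meridian or is a component of $\Sss$.
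\end{proof}

\begin{lem}\label{lem:exception}
Every piece $U\subset N^j$ satisfies $c(U)\le\frac32h(U)$, with at most one exception for each $j$. An exception has $h(U)=1$ and $c(U)=2$.
\end{lem}

\begin{proof}
Suppose $c(U)>\frac32h(U)$. By Lemma \ref{lem:tree}, $c(U)=h(U)+1$ and $h(U)\in\{0,1\}$. The nonempty surface $P=U\cap\Sss$ is obtained from the planar surface $\bdd_+U$ by deleting the unmarked annuli, so $\chi(P)=-2h(U)$. By Lemma \ref{lem:minimal}(3), $h(U)=1$ and $P$ is connected. Deleting an annulus would have disconnected $\bdd_+U$. So $P=\bdd_+U$ is a $4$-punctured sphere, and $\bdd U$ is the union of $P$ and two marked annuli.

We claim that $T^j\cap\Hhh=\bdd P$. This will finish the proof. Indeed, $T^j$ then has only two annuli in the $W_i$, and $U$ owns both, so there is no second exception in $N^j$.

Let $D\subset U$ be the disk of the boundary connected sum. Its boundary is essential in $\Sss$, since there is a meridian in $P$ on each side of it. Let $C$ be the component of $V_i$ adjacent to $P$. It is not a product, for otherwise $D$ would extend to a compressing disk for $F_{i-1}$. By Lemmas \ref{lem:minimal}(1) and \ref{lem:disk}, there is a compressing disk $E\subset C$ for $\bdd_+C$ that misses $T$. By strong irreducibility $E$ meets $D$, so $\bdd E\subset P$ and $E\subset N^j$. The curve $\bdd E$ is essential in $P$, and it is not parallel to a meridian because it is null-homotopic. It therefore divides $P$ into two pairs of pants.

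Let $Y$ be the union of $U$ and a regular neighborhood of $P\cup E$ in $C\cap N^j$. The frontier of $Y$ in $N^j$ consists of two annuli $B_1$ and $B_2$, with meridional boundary and disjoint from $\Hhh$. By Lemma \ref{lem:minimal}(2), each $B_r$ is parallel, across a region $Z_r\subset N^j$, to an annulus of $T^j$ that misses $\Hhh$. The region $Z_r$ cannot be the side of $B_r$ containing $Y$, because $Y\cap T^j$ contains $\bdd P\subset\Hhh$. Thus $N^j=Y\cup Z_1\cup Z_2$, and $T^j\cap\Hhh=Y\cap T^j\cap\Hhh=\bdd P$, as claimed.
\end{proof}

\begin{cor}\label{cor:count}
$k_N\le\frac32\,t(K)+\frac n2$.
\end{cor}

\begin{proof}
By \eqref{eq:h} and Theorem \ref{thm:thin}, the numbers $h(U)$ for all the pieces of all the $W_i$ add up to $t(K)$. They are nonnegative, so those for the pieces in $N$ add up to at most $t(K)$. Now sum Lemma \ref{lem:exception} over the pieces in $N$. Each of the at most $n$ exceptions adds $\frac12$.
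\end{proof}

\section{Tunnel numbers}\label{sec:tun}

\begin{thm}\label{thm:sum}
If $K^1,\dots,K^n$ are prime knots and $K=K^1\#\cdots\#K^n$, then
$$t(K)\ge\frac25\sum_jt(K^j)+\frac{n-2}5.$$
\end{thm}

\begin{proof}
Induct on $n$. The case $n=1$ is trivial. For $n\ge2$, place $N$ as in Section \ref{sec:summands}.

If every $T^j$ meets $\Hhh$, then Proposition \ref{prop:homology} and Corollary \ref{cor:count} give
$$\sum_jt(K^j)+(n-1)\le\frac52\,t(K)+\frac n2,$$
which is the required inequality.

Suppose instead that some torus, say $T^n$, misses $\Hhh$. It is not $\bdd$-parallel, so by Remark \ref{rem:standard}(3) we may isotope it onto a component of some $F_i$ with $0<i<m$. Then $N^n$ and $M'=\overline{M-N^n}$ are unions of whole compression bodies of the splitting. Build each of them from the handles of its compression bodies, in the order $W_m,V_m,\dots,V_1$, starting from a collar of $T^n$ on the side where this is needed. The total of $a_2-a_3$ is $\frac12\sum J(V_i)=t(K)$, so Lemma \ref{lem:handles} gives
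$$t(K^n)+g(M')-1\le t(K).$$
Replacing $N^n$ by the exterior of the unknot is a Dehn filling of $M'$. It yields $C(K')$, where $K'=K^1\#\cdots\#K^{n-1}$. Dehn filling does not raise Heegaard genus, so $t(K)\ge t(K')+t(K^n)$. Since $t(K^n)\ge1$, we have $t(K^n)\ge\frac25t(K^n)+\frac15$, and the inductive hypothesis for $K'$ completes the proof.
\end{proof}

\begin{cor}\label{cor:sum}
For any prime knots $K^1,\dots,K^n$,
$$t(K^1\#\cdots\#K^n)\ge\tfrac25\bigl(t(K^1)+\dots+t(K^n)\bigr).$$
\end{cor}

\begin{proof}
This is trivial for $n=1$ and follows from Theorem \ref{thm:sum} for $n\ge2$.
\end{proof}

All three parts of \cite[Corollary 9.2]{SS3} are contained in Corollary \ref{cor:sum}. So is the more detailed \cite[Theorem 9.1]{SS3}, which we restate.

\begin{cor}
Let $K^1,\dots,K^n$ be prime knots, of which $K^{p+1},\dots,K^n$ are the $2$-bridge ones. For some $q$ with $p\le q\le n$, the number $t(K^1\#\cdots\#K^n)$ is at least each of
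$$\frac25\sum_{j=1}^qt(K^j)+\frac{n-q}5,\qquad n-q,\qquad t(K^1\#\cdots\#K^q).$$
\end{cor}

\begin{proof}
Take $q=n$ and apply Corollary \ref{cor:sum}.
\end{proof}

\end{document}
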